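\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gpic}{\mathbb{G}_{\mathrm{pic}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
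\newcommand{\Otop}{\mathcal{O}^{\mathrm{top}}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Tmf}{\mathrm{Tmf}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\glone}{\mathrm{gl}_1}
\newcommand{\slone}{\mathrm{sl}_1}
\newcommand{\sing}{\mathrm{ss}}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}

\begin{document}

\title{Strict units and strict Picard spectra of topological modular forms with level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Luecke computed the spectrum of strict units of $\TMF$. We extend their calculation to the whole Goerss--Hopkins--Miller sheaf, and so to all level structures, where the answer involves $p$-adic modular forms of weight one. We also deloop it: we compute the strict Picard spectra of $\TMF$ and $\Tmf$, and show that $\Sigma^n\TMF$ is strict exactly when $24\mid n$.
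\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and Main Results}

The units and the line bundles of a scheme are the first two cohomology groups of a single sheaf, the multiplicative group. A commutative ring spectrum $R$ has a spectrum of units $\glone R$ and a Picard spectrum $\pic R$, but the closer analogues of the classical notions are their \emph{strict} versions
\[\Gm R:=\tau_{\geq0}\map(\Z,\glone R),\qquad \Gpic R:=\tau_{\geq 0}\map(\Z,\pic R).\]
A strict unit is an $\E_\infty$-map $\Sph[\Z]\to R$, and a strict structure on an invertible module $L$ makes $\bigoplus_{n\in\Z}L^{\otimes n}$ a graded $\E_\infty$-algebra. Both spectra are connective $\Z$-modules, and $\Gpic R$ deloops $\Gm R$. The strict Picard spectrum is known for algebraically closed Lubin--Tate theories, by Burklund--Schlank--Yuan \cite{BSY}, who extend a result of Hopkins--Lurie, and for the sphere, by Carmeli \cite{Car}. Strict units of some $K$-theory spectra were computed by Carmeli--Luecke \cite{CL}.

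Recently Li and Luecke \cite{LL} computed $\Gm\TMF$. This spectrum is the global sections of a sheaf on the moduli stack $\M$ of elliptic curves, and it is the loop spectrum of $\Gpic\TMF$. In the present paper we determine both the sheaf and the delooping.

Call $X$ a \emph{modular stack} if it is a quasi-compact separated Deligne--Mumford stack which is \'etale over a compactified modular curve $\Mbar(\Gamma)$, for some $N\geq1$ and $\Gamma\subset\mathrm{GL}_2(\Z/N)$; here $N$ is inverted. The sheaf $\Otop$ is defined on such stacks by Goerss--Hopkins--Miller and Hill--Lawson \cite{Beh,HL}. We write $\Gpic(X)$ for the strict Picard spectrum of its quasi-coherent modules. For modular curves this is $\Gpic\Otop(X)$, by \cite{MM}. Let $X_p$ be the fiber of $X$ over $\F_p$ and $X_p^{\sing}$ its supersingular locus. The $p$-adic Tate module is a rank one local system $\LL$ on the ordinary locus, cusps included. Let $\LL_!$ be its extension by zero to $X_p$, and put
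\[\cC_p(X):=R\Gamma(X_p^{\sing},\Z_p)[3]\oplus R\Gamma(X_p,\LL_!)[2].\]
Our main result is the following.

\begin{introthm}\label{ThmA}
Let $X$ be a connected modular stack.
\begin{enumerate}
\item For each prime $p$ there is an equivalence $\Gm(\Otop(X)_p)\simeq\mu'\oplus\tau_{\geq0}\cC_p(X)$, where $\mu'$ is the group of roots of unity of order prime to $p$ in $\cO(X_p)$.
\item There is an equivalence $\Gm\Otop(X)\simeq\mu(X)\oplus\tau_{\geq0}\cC(X)$. Here $\mu(X)$ is the group of roots of unity in $\cO(X)$ of order invertible on $X$, and $\cC(X)$ sits in a fiber sequence
\[\prod_{k\geq1}\RHom\big(\Q,R\Gamma(X,\omega^k)\big)[2k]\to\cC(X)\to\prod_p\cC_p(X).\]
\item Let $\Pic^\delta(X)$ be the group of line bundles with Frobenius structures of Definition~\ref{defW}. There is an exact sequence
\[0\to\prod_p\pi_{-1}\cC_p(X)\to\pi_0\Gpic(X)\to\Pic^\delta(X)\to\prod_p\pi_{-2}\cC_p(X).\]
If $X$ is a scheme, then $\pi_0\Gpic(X)\cong\Pic^\delta(X)$.
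\end{enumerate}
\end{introthm}

Theorem~\ref{alllevels} below reads off the homotopy groups of $\Gm$ for every modular curve. In level one the automorphism $-1$ kills almost all the cohomology of $\LL_!$, and we recover \cite[Theorem A]{LL}. In higher level this cohomology is large. To describe it, let $s_p=s_p(X)$ be the number of closed points of $X_p^{\sing}$, and let $Q_k=Q_k(X)$ be the rational vector space $\Ext(\Q,H^0(X,\omega^k))$. In level one these are the $N_p$ and, for $X=\M$ and $k$ even, the $A$ of \cite{LL}. In the tables, a bracket gives the degree of an Eilenberg--Mac\,Lane summand, and $\Z[x]_p$ is the $p$-completion of a free abelian group of countably infinite rank.

\begin{introthm}\label{ThmB}
Let $N\geq5$. With $p$ running over the primes not dividing $N$, and $k>2$,
\begin{align*}
\Gm\TMF_1(N)=\ &\Z/\gcd(2,N) &&[0]\\
&Q_1\oplus\textstyle\prod_p\Z[x]_p &&[1]\\
&\textstyle\prod_p\Z_p^{s_p} &&[2]\\
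&Q_2\oplus\textstyle\prod_p\Z_p^{s_p} &&[3]\\
&Q_k &&[2k-1].
\end{align*}
For $p\nmid N$, let $S_1$ be the $\Z_p$-module of $p$-adic cusp forms of weight one and level $\Gamma_1(N)$, and let $e_p$ be the rank of $S_1^{U_p=1}$. Writing $\vee$ for the Pontryagin dual,
\[\Gm(\Tmf_1(N)_p)=\F_p^\times\oplus\big((S_1\otimes\Q_p/\Z_p)^{U_p=1}\big)^\vee\oplus\Z_p^{e_p}[1]\oplus\Z_p^{s_p}[2]\oplus\Z_p^{s_p}[3].\]
Moreover, $e_p>0$ whenever $p\equiv1\pmod N$.
\end{introthm}

Next we deloop the calculation of Li and Luecke. Let $r_p$ be the rank of the module of $p$-adic modular forms of weight zero and level one, holomorphic at the cusp, which are fixed by $U_p$. It is finite by \cite{Ser}.

\begin{introthm}\label{ThmC}
With $k>1$, the strict Picard spectrum of $\TMF$ is
\begin{align*}
\Gpic\TMF=\ &\Z/24\oplus\textstyle\prod_p\Z[x]_p &&[0]\\
&(\Z/2)^\infty &&[1]\\
&\textstyle\prod_p\Z_p^{s_p} &&[3]\\
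&Q_2\oplus\textstyle\prod_p\Z_p^{s_p} &&[4]\\
&Q_{2k} &&[4k].
\end{align*}
The module $\Sigma^n\TMF$ admits a strict structure if and only if $24\mid n$, and the torsion subgroup of $\pi_0\Gpic\TMF$ maps isomorphically onto the subgroup of order $24$ in $\Pic(\TMF)=\Z/576$. For $\Tmf$ we have
\[\pi_0\Gpic\Tmf\cong\Z\oplus\Z/24\oplus\textstyle\prod_p\Z_p^{r_p},\]
and the higher homotopy groups are those of $\Gm\Tmf$, given in Section~\ref{levelone}, shifted by one.
\end{introthm}

Along the way we answer the question at the end of \cite[Section 6]{LL} for all primes (Remark~\ref{question}), and we correct \cite[Theorem B]{LL} (Remark~\ref{correction}). Two things are left open. The constants give $r_p\geq1$, and we do not know whether equality always holds. We also do not identify the last map of Theorem~\ref{ThmA}(3) for a general stack; Theorem~\ref{ThmC} only needs a bound on its exponent.

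\subsection{Proof Strategy and Organization}

As in \cite{LL}, we use the chromatic and arithmetic fracture squares. We apply them on affine charts, where all rings are even, and descend to $X$ only at the end. We also work with $\map(\Z,\slone R)$ in place of $\Gm R$, and compute it down to degree $-1$. That extra degree carries the strict Picard group. Igusa's monodromy theorem then shows that the supersingular and ordinary contributions do not interact in nonnegative degrees.

Section~\ref{sec2} contains the algebra. Section~\ref{sec3} treats the $K(2)$-local case, using \cite{BSY} and the Weil pairing argument of \cite{LL}. Section~\ref{sec4} treats the $K(1)$-local case. There we use the fiber of Rezk's logarithm, following \cite{CL}, and the Kahn--Priddy map, which is the first step of the filtration applied to strict units by Fung \cite{Fung}. Theorems~\ref{ThmA}, \ref{ThmB} and \ref{ThmC} are proved in Sections~\ref{sec5}, \ref{sec6} and \ref{sec7}.

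Cohomology is \'etale, and $p$-adic cohomology is the derived limit of cohomology modulo $p^n$. A torsion-free derived $p$-complete group $M$ is the completion of a free abelian group of rank $\dim_{\F_p}M/p$, which we call the rank of $M$.

\section{Facts about elliptic curves and modular forms}\label{sec2}

Fix a prime $p$ and a modular stack $X$. A \emph{chart} is an affine scheme $Y$ \'etale over $X$. It is a smooth curve over $\Z$, and the Kodaira--Spencer map identifies $\omega^2$ with $\Omega^1_Y(\mathrm{cusps})$. We attach to $Y$ three $p$-complete, $p$-torsion-free rings $A\to B\leftarrow D$. The ring $A$ consists of the functions on the ordinary locus of the $p$-adic completion of $Y$, and
\[D=\prod_{x\in Y_p^{\sing}}\widehat{\cO}_{Y,x}\cong\prod_xW(k(x))[[t]],\qquad B=\prod_xW(k(x))((t))_p.\]
Let $\m$ be the Jacobson radical of $D$, and let $\omega_A,\omega_B$ be the pullbacks of $\omega$.

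We recall some material from \cite{Katz}. Dividing by the canonical subgroup defines a lift of Frobenius $\varphi$ on $A$. Pulling back differentials along this isogeny and dividing by $p$ defines a $\varphi$-semilinear map $F$ on $\omega_A$, whose linearization is invertible. We write $F$ also for its tensor powers. Since $\Omega^1_{(B/p)/(A/p)}=0$, both operators extend uniquely to $B$. On the Tate curve $\varphi(q)=q^p$, and $F$ fixes the canonical differential, whose square is $dq/q$. So the $q$-expansion principle on $\Mbar$ gives
\begin{equation}\label{KS}
d\varphi(x)=pF(dx)
\end{equation}
for $x\in A$. The same holds for $x\in B$, because a derivation of $B/p^n$ is determined by its restriction to $A$.

On the \'etale site of the ordinary locus there are Artin--Schreier sequences
\[0\to\LL^{\otimes k}/p^n\to\omega^k/p^n\xrightarrow{1-F}\omega^k/p^n\to0.\]
Hence $K_A:=\fib(1-F\colon\omega_A\to\omega_A)$ is $R\Gamma(A/p,\LL)$, and similarly for $K_B$. The henselian and the complete local field at a supersingular point have the same Galois group, so naturally in $Y$
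\begin{equation}\label{shriek}
R\Gamma(Y_p,\LL_!)\simeq\fib(K_A\to K_B).
\end{equation}

\begin{prop}\label{igusa}
\begin{enumerate}
\item For $k\neq0$, the operator $F$ fixes no nonzero element of $\omega_A^k$ or $\omega_B^k$. An element of $\omega_B^2/p^4$ fixed by $F$ vanishes modulo $p$.
\item A unit $u$ of $A$ or $B$ with $\varphi(u)=u^p$ is a root of unity of order prime to $p$.
\end{enumerate}
\end{prop}
\begin{proof}
By Igusa's theorem \cite{Igu}, \cite[Theorem 4.3]{Katz}, the inertia group at a supersingular point acts on $\LL$ through a surjection onto $\Z_p^\times$. The function field of a component of $Y_p$ is a finite extension of that of a modular curve, so the monodromy on each component of the ordinary locus is open in $\Z_p^\times$. Fixed elements of $F$ are sections of $\LL^{\otimes k}$, which gives the first claim. For the second, an element of $\Z/p^4$ fixed by all squares of units is killed by $24$, so it is divisible by $p$.

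For (2), equation \eqref{KS} shows that $d\log u$ is fixed by $F$. Thus $du=0$. Each connected factor of our ring embeds in a ring $W(k)[[t]]$ or $W(k)((t))_p$ with $k$ finite, compatibly with $\varphi$ and $d$. There the kernel of $d$ is $W(k)$, on which $\varphi$ is the Witt vector Frobenius. So $u$ is a Teichm\"uller representative.
\end{proof}

\begin{rem}\label{question}
Li and Luecke ask whether the units of $\pi_0L_{K(1)}L_{K(2)}\TMF$ killed by $\theta$ are the Teichm\"uller lifts, and verify this for $p=2,3$. This ring embeds in $B$ for a suitable chart, so the answer is yes for every $p$.
\end{rem}

\begin{defn}\label{defW}
Define \'etale sheaves on $X$ by
\[\cW_p(Y)=\{(a,u)\in(1+pA)\times(1+\m)\;:\;a=\varphi(u)/u^p\text{ in }B\},\qquad\cW=\textstyle\prod_p\cW_p.\]
For $x\in D^\times$ let $\langle x\rangle\in1+\m$ be $x$ divided by its Teichm\"uller part. Let $\partial\colon\cO^\times\to\cW$ have components $x\mapsto(\varphi(x)/x^p,\langle x\rangle)$. With $\cO^\times$ in degree zero, put
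\[\Pic^\delta(X)=\mathbb{H}^1\big(X,\cO^\times\xrightarrow{\partial}\cW\big).\]
\end{defn}

Concretely, $\Pic^\delta(X)$ classifies line bundles $L$ on $X$ with two pieces of data at each prime $p$. The first is an isomorphism $\varphi^*L\cong L^{\otimes p}$ on the ordinary locus which lifts the canonical one modulo $p$. The second is a generator of $L$ over $D$, given up to Teichm\"uller factors, which is preserved by this isomorphism over $B$.

\begin{lem}\label{countable}
The group $\cW_p(X)$ is derived $p$-complete, and $\cW_p(X)/p$ is countable.
\end{lem}
\begin{proof}
The group is a limit of $p$-complete groups. There are countably many functions on the ordinary locus of $X$ modulo $p^5$, so it suffices to show that $(a,u)$ is a $p$-th power when $a\equiv1\pmod{p^5}$. Let $b$ be the $p$-th root of $a$ with $b\equiv1\pmod{p^4}$. We show that on each chart there is a unique $v$ with $v^p=u$ and $(b,v)\in\cW_p(Y)$. By uniqueness these glue.

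By \eqref{KS} we have $d\log a=p(F-1)\,d\log u$. So $d\log u$ is fixed by $F$ modulo $p^4$, and it vanishes modulo $p$ by Proposition~\ref{igusa}. Therefore $u=v^p(1+py)$ with $v\in1+\m$ and $y\in D$. Then $a\equiv1+py^p\pmod{p^2}$, so $y=py'$ with $y'\in D$. If $p$ is odd, $1+p^2y'$ is a $p$-th power. If $p=2$, write $\varphi(v)/v^2=1+2z$ with $z\in B$. Reducing $a$ modulo $8$ gives $y'^2\equiv z+z^2\pmod 2$. Thus $w=z+y'$ satisfies $w+w^2=y'$ in $B/2$, and $w\in D/2$ because $D/2$ is integrally closed. So $1+4y'$ is a square modulo $8$, and hence a square.

We may therefore assume $u=v^p$. Then $\varphi(v)/v^p=\zeta b$ for a $p$-th root of unity $\zeta\in B$. For odd $p$ we have $\zeta=1$, and $v$ is unique. For $p=2$, both $\zeta$ and the ambiguity in $v$ are a sign on each factor. Since $\varphi(-1)/(-1)^2=-1$, exactly one choice of $v$ gives $\zeta=1$.
\end{proof}

\section{The $K(2)$-local calculation}\label{sec3}

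For an $\E_\infty$-ring $R$ put $\slone R=\tau_{\geq1}\glone R$ and
\[\cS(R):=\map(\Z,\slone R).\]
The integral homology of the spectrum $\Z$ in degrees $0,\dots,4$ is $\Z,0,\Z/2,0,\Z/6$. In particular $\tau_{\geq-1}\map(\Z,M)=M$ for an abelian group $M$. So $\pi_n\cS(R)=\pi_n\Gm R$ for $n\geq1$, and there is an exact sequence
\begin{equation}\label{basic}
0\to\pi_0\cS(R)\to\pi_0\Gm R\to(\pi_0R)^\times\xrightarrow{\partial}\pi_{-1}\cS(R)\to\pi_0\Gpic R\to\Pic(R).
\end{equation}
We will see that this $\partial$ agrees with the one in Definition~\ref{defW}.

\begin{thm}[{\cite[Theorem 8.17]{BSY}, \cite[Section 3]{LL}}]\label{LT}
Let $E$ be the Lubin--Tate theory of a supersingular elliptic curve over $\Fpb$. The strict Picard spectrum of $K(2)$-local $E$-modules is $\Fpb^\times[1]\oplus\Z_p[4]$, and $\Fpb^\times$ maps isomorphically onto the Teichm\"uller units of $\pi_0E$. The automorphisms of the curve, and the Galois group of any finite field over which it is defined, act trivially on $\Z_p$.
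\end{thm}

The last statement comes from the Weil pairing. It says that the groups $\pi_3\Gm E$ form a trivial local system on $\M_p^{\sing}$, and we fix a trivialization.

\begin{prop}\label{K2}
Let $R=L_{K(2)}\Otop(Y)$ for a chart $Y$. Naturally in $Y$,
\[\tau_{\geq0}\cS(R)\simeq R\Gamma(Y_p^{\sing},\Z_p)[3],\qquad\pi_{-1}\cS(R)\cong1+\m,\]
and $\partial x=\langle x\rangle$ for $x\in\pi_0R^\times=D^\times$.
\end{prop}
\begin{proof}
By Theorem~\ref{LT} and \eqref{basic}, the only nonzero homotopy groups of $\cS(E)$ in degrees $\geq-1$ are $\pi_3=\Z_p$ and $\pi_{-1}=(\pi_0E)^\times/\Fpb^\times$. The ring $R$ is a product of Lubin--Tate theories over the finite fields $k(x)$ \cite{Beh}. So $R=\bar R^{h\Z}$, where $\bar R$ is the product of the theories $E$ over the set $Y_p^{\sing}(\Fpb)$, and $\Z$ acts through the Frobenius $\sigma$. Since $1-\sigma$ is surjective on $\pi_*\bar R$, we have $\slone R=(\slone\bar R)^{h\Z}$, and hence $\cS(R)=\cS(\bar R)^{h\Z}$. The homotopy fixed points of $\pi_3\cS(\bar R)$ are $R\Gamma(Y_p^{\sing},\Z_p)$, and the fixed points of $\pi_{-1}\cS(\bar R)$ are $1+\m$.
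\end{proof}

\section{The $K(1)$-local calculation}\label{sec4}

In this section $R$ is an even, weakly periodic, $K(1)$-local $\E_\infty$-ring with $\pi_0R$ free of $p$-torsion. It has power operations $\theta$ and $\psi(x)=x^p+p\theta(x)$. Write $\varphi$ for $\psi$ on $\pi_0R$, and $F$ for $\theta$ on $\pi_2R=\widetilde R^0(S^2)$. When $R$ is $L_{K(1)}\Otop(Y)$ or $L_{K(1)}L_{K(2)}\Otop(Y)$, the ring $\pi_0R$ is $A$ or $B$, and these are the operators of Section~\ref{sec2}. Indeed, this can be checked away from the cusps, where it is part of the construction of $\Otop$ \cite{Beh}.

We use three known facts.
\begin{enumerate}
\item[(i)] There is a natural map of spectra $\log\colon\glone R\to R$, which induces $1-\theta$ on $\pi_n$ for $n>0$ \cite[Theorem 1.9]{Rez}.
\item[(ii)] The reduced transfer $\Sigma^\infty B\Sigma_p\to\Sph$ of the standard $p$-fold cover is $p$-locally surjective on $\pi_n$ for $n>0$ \cite{KP}, and it is a $K(1)$-equivalence \cite{Hop}.
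\item[(iii)] The module $R^0(B\Sigma_p)$ is free on $1$ and the transfer class $\tau$. The class $\tau$ spans an ideal and restricts to $p$ at the base point, and the total power of $x\in\pi_0R$ is $P(x)=\psi(x)-\theta(x)\tau$ \cite{Hop}.
\end{enumerate}

\begin{prop}\label{K1}
Naturally in $R$,
\[\tau_{\geq0}\cS(R)\simeq\fib(1-F\colon\pi_2R\to\pi_2R)[2],\qquad\pi_{-1}\cS(R)\cong1+p\pi_0R,\]
and $\partial u=\varphi(u)/u^p$.
\end{prop}
\begin{proof}
Let $f$ be the fiber of $\log\colon\slone R\to R$. For every $K(1)$-acyclic spectrum $Z$ we have $\map(Z,\slone R)=\map(Z,f)$. In particular $\cS(R)=\map(\Z,f)$.

Since $\psi$ is multiplicative, $\theta$ acts on $\pi_{2k}R=(\pi_2R)^{\otimes k}$ as $p^{k-1}F$. So by (i), $\log$ is bijective on $\pi_n$ for $n>2$. As $R$ is even, this gives
\[\tau_{\geq0}f=\fib(\slone R\to\tau_{\geq2}R)\simeq\fib(1-F)[2].\]
The cofiber of $\Sph\to\Z$ has bottom homotopy group $\Z/2$ in degree $2$. The spectrum $f$ is $2$-truncated with $\pi_2f$ torsion-free, so $\map(\Z,f)\to f$ is an equivalence on connective covers. This proves the first claim.

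The cofiber sequence $\tau_{\geq1}\Sph\to\Sph\to\Z$ gives $\pi_{-1}\cS(R)=[\tau_{\geq1}\Sph,\slone R]$. With this identification, $\partial u$ is the restriction of $u\colon\Sph\to\glone R$. The reduced transfer lifts uniquely to a map $\Sigma^\infty B\Sigma_p\to\tau_{\geq1}\Sph$. Let $Z$ be the $p$-localization of the cofiber of this lift. By (ii), $Z$ is $K(1)$-acyclic. It is also $3$-connected: the lift is $p$-locally onto in homotopy, and in degrees $1$ and $2$ both sides have order $2$ if $p=2$ and vanish otherwise. Since $f$ is $2$-truncated, $[Z,\slone R]=[\Sigma^{-1}Z,\slone R]=0$. Therefore
\[\pi_{-1}\cS(R)\cong[\Sigma^\infty B\Sigma_p,\slone R]=1+\widetilde R^0(B\Sigma_p).\]
The transfer of $u$ in the cohomology theory $\glone R$ is $P(u)$, so $\partial u$ corresponds to $P(u)/u^p$. Finally, by (iii), the ring map $R^0(B\Sigma_p)\to\pi_0R$ killing $\tau$ sends $P(u)$ to $\varphi(u)$. It maps $\widetilde R^0(B\Sigma_p)=\pi_0R\cdot(\tau-p)$ isomorphically onto $p\pi_0R$.
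\end{proof}

\section{Assembling the fracture squares}\label{sec5}

\subsection{Chromatic fracture}

\begin{prop}\label{chromatic}
Let $R=\Otop(Y)$ for a chart $Y$. Naturally in $Y$,
\[\tau_{\geq0}\cS(R_p)\simeq\cC_p(Y),\qquad\pi_{-1}\cS(R_p)\cong\cW_p(Y),\]
and $\partial$ is given by the formula of Definition~\ref{defW}. The map $\cC_p(Y)\to\omega(Y)_p[2]$ induced by $\cS(R_p)\to\slone R_p\to\pi_2R_p[2]$ is naturally null on the first summand. On the second it is induced by the inclusions $\LL_!/p^n\subset\omega/p^n$.
\end{prop}
\begin{proof}
The ring $R_p$ is the pullback of $R_1\to R_{12}\leftarrow R_2$, where $R_n=L_{K(n)}R$ and $R_{12}=L_{K(1)}R_2$. All four rings are even, so the Mayer--Vietoris sequence splits into short exact sequences. Hence $\slone$, and then $\cS$, takes this square to a pullback square of spectra.

We have $\pi_0\cS(R_{12})=0$ by Proposition~\ref{K1}. So $\pi_{-1}\cS(R_p)$ is the fiber product of $1+pA\to1+pB\leftarrow1+\m$. By naturality of $\partial$, the right-hand map is $u\mapsto\varphi(u)/u^p$, and the fiber product is $\cW_p(Y)$. For the same reason $\tau_{\geq0}\cS(R_p)$ is the pullback of
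\[K_A[2]\to K_B[2]\leftarrow R\Gamma(Y_p^{\sing},\Z_p)[3].\]
By Proposition~\ref{igusa}, the middle term is concentrated in degree $1$. The right-hand term is $2$-connective, so the space of maps from it to the middle term is contractible. The right-hand map is thus null, coherently in $Y$, and \eqref{shriek} identifies the pullback with $\cC_p(Y)$.

A natural map from the $2$-connective first summand to $\omega(Y)_p[2]$ is determined by its effect on $\pi_2$. This effect is zero. Indeed $\omega(Y)_p$ embeds in $\omega_A$, and the map to $\omega_A$ factors through $\pi_2\cS(R_1)$, which vanishes by Proposition~\ref{igusa}. On the second summand the map is by construction
\[\fib(K_A\to K_B)\to\fib(\omega_A\to\omega_B)\to\omega(Y)_p,\]
shifted by $2$.
\end{proof}

\subsection{Arithmetic fracture}

For a chart $Y$ put $\cC(Y)=\tau_{\geq0}\cS(\Otop(Y))$, and let $\cC(X)$ be the limit of $\cC(Y)$ over all charts.

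\begin{prop}\label{arithmetic}
We have $\pi_{-1}\cS(\Otop(Y))=\cW(Y)$. The functor $\cC$ is an \'etale sheaf of spectra, and $\cC(X)$ sits in the fiber sequence of Theorem~\ref{ThmA}(2). The first term of that sequence is connective.
\end{prop}
\begin{proof}
Let $R=\Otop(Y)$. Comparing homotopy groups shows that $\slone R_p$ is the $p$-completion of $\slone R$. So the fiber of $\slone R\to\prod_p\slone R_p$ is the rational spectrum $Q(Y)=\map(\Q,\slone R)$. The groups $\omega^k(Y)$ have no nonzero divisible subgroups, so $Q(Y)$ is $1$-connective. Applying $\map(\Z,-)$ and Proposition~\ref{chromatic} gives the first claim, together with a fiber sequence
\[Q(Y)\to\cC(Y)\to\textstyle\prod_p\cC_p(Y).\]
The third term is a sheaf. So is the first, because it is the limit of a tower whose layers $\RHom(\Q,\omega^k(Y))[2k]$, for $k\geq1$, are sheaves. Hence $\cC$ is a sheaf, and $Q(X)$ is the limit of a tower with layers $\RHom(\Q,R\Gamma(X,\omega^k))[2k]$.

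By Zariski's main theorem, the coarse space of $X$ is open in a scheme finite over $\mathbb{P}^1_\Z$. The latter has dimension two and is covered by two affines, so the coarse space has no coherent cohomology above degree one. The stabilizers of $X$ have bounded order, so $H^s(X,\omega^k)$ has bounded exponent for $s\geq2$. Also $\Hom(\Q,H^0(X,\omega^k))=0$. The $k$-th layer is therefore concentrated in degrees $2k-2$ and $2k-1$. These ranges are disjoint and the spectra are rational, so $Q(X)$ is the product of its layers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
For a chart $Y$, let $P(Y)=\tau_{\geq0}\map(\Z,\Sigma\glone\Otop(Y))$. This is the union of the components of $\Gpic\Otop(Y)$ lying over the trivial module. The ring $\cO(Y)$ is regular, so an invertible module is locally a shift of the unit \cite[Section 2.4]{MS}. An odd shift has dimension $-1$, whereas a strict element has dimension $1$ \cite[Section 3]{Car}. So strict modules are locally trivial, and $\Gpic$ is the sheafification of $P$ as a sheaf of spaces.

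By the fiber sequence behind \eqref{basic}, $P(Y)$ is the cofiber of a natural map $\cO(Y)^\times\to\Sigma\tau_{\geq-1}\cS(\Otop(Y))$. Proposition~\ref{arithmetic} then gives a natural cofiber sequence
\[\Sigma\cC(Y)\to P(Y)\to\cof\big(\partial\colon\cO(Y)^\times\to\cW(Y)\big).\]
Sheafify it in spectra and take sections over $X$. Since $\Omega^\infty$ commutes with sheafification, we obtain $\tau_{\geq1}\Gm\Otop(X)\simeq\tau_{\geq1}\cC(X)$ and an exact sequence
\begin{multline*}
0\to\pi_0\cC(X)\to\pi_0\Gm\Otop(X)\to\ker\big(\partial\colon\cO(X)^\times\to\cW(X)\big)\\
\to\pi_{-1}\cC(X)\to\pi_0\Gpic(X)\to\Pic^\delta(X)\to\pi_{-2}\cC(X).
\end{multline*}

We claim that $\ker\partial=\mu(X)$. Let $x\in\ker\partial$ and let $p$ be a prime with $X_p\neq\emptyset$; such primes exist. As $X$ is integral, $\cO(X)$ embeds in the ring $A$ of a chart meeting $X_p$. By Proposition~\ref{igusa}, $x$ is a root of unity of order prime to $p$. This holds for all such $p$, so $x\in\mu(X)$. Conversely, the order of the finite group $\mu(X)$ acts invertibly on $\slone\Otop$, and hence on $\cW(X)$ and $\cC(X)$. This proves the claim. It also shows that $\mu(X)\to\pi_{-1}\cC(X)$ is zero and that $\mu(X)$ splits off $\Gm\Otop(X)$. Part (2) follows.

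Part (1) is similar. By \eqref{basic} and Propositions~\ref{igusa} and \ref{chromatic}, $\Gm(\Otop(Y)_p)$ is an extension of the group of prime-to-$p$ roots of unity of $\cO(Y_p)$ by $\cC_p(Y)$. Take the limit over charts and split off the roots of unity as before.

For (3), Proposition~\ref{arithmetic} gives $\pi_n\cC(X)=\prod_p\pi_n\cC_p(X)$ for $n<0$. If $X$ is a scheme, then $X_p^{\sing}$ and $X_p$ have $p$-cohomological dimension at most $1$ and $2$ respectively, so these groups vanish.
\end{proof}

\section{$\Gm$ of modular curves}\label{sec6}

\subsection{Arbitrary level}

Let $X$ be $\M(\Gamma)$ or $\Mbar(\Gamma)$. Define
\[\beta\colon\prod_pH^1(X_p,\LL_!)\to\prod_pH^1\big(R\Gamma(X,\omega)_p\big)\to\Ext\big(\Q,H^1(X,\omega)\big),\]
where the first map is induced by $\LL_!\subset\omega$ and the second is the boundary map of profinite completion. The target is zero if $X=\M(\Gamma)$. By Serre duality it is also zero if there are no classical cusp forms of weight one.

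\begin{thm}\label{alllevels}
With $k>2$, there is an equivalence of connective $\Z$-modules
\begin{align*}
\Gm\Otop(X)=\ &\mu(X)\oplus\coker\beta\oplus\textstyle\prod_p\big(H^3(X_p^{\sing},\Z_p)\oplus H^2(X_p,\LL_!)\big)&&[0]\\
&Q_1\oplus\ker\beta\oplus\textstyle\prod_pH^2(X_p^{\sing},\Z_p)&&[1]\\
&\textstyle\prod_p\Z_p^{s_p}&&[2]\\
&Q_2\oplus\textstyle\prod_p\Z_p^{s_p}&&[3]\\
&Q_k&&[2k-1].
\end{align*}
\end{thm}
\begin{proof}
If $X=\M(\Gamma)$, the groups $H^1(X,\omega^k)$ have bounded exponent. If $X=\Mbar(\Gamma)$, they are finitely generated over $\Z[1/N]$, and they are finite for $k\geq2$ by Serre duality. So the homotopy groups of $Q(X)$ are $Q_k$ in degree $2k-1$ for $k\geq1$, and $\Ext(\Q,H^1(X,\omega))$ in degree $0$.

Each component of $X_p^{\sing}$ is a finite gerbe over a finite field, so $H^0$ and $H^1$ of $X_p^{\sing}$ with coefficients in $\Z_p$ are both $\Z_p^{s_p}$. Also $H^0(X_p,\LL_!)=0$.

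In the long exact sequence of Theorem~\ref{ThmA}(2), the only boundary maps that can be nonzero land in $\pi_1Q(X)$ and $\pi_0Q(X)$. Both groups come from the layer $k=1$. So these maps are computed by mapping to the double suspension of the fiber sequence
\[\RHom(\Q,R\Gamma(X,\omega))\to R\Gamma(X,\omega)\to\textstyle\prod_pR\Gamma(X,\omega)_p.\]
By Proposition~\ref{chromatic}, they vanish on the supersingular summands and give $\beta$ on the remaining one. The resulting extensions split because $Q_k$ and $\coker\beta$ are divisible. Finally, a $\Z$-module spectrum is determined by its homotopy groups.
\end{proof}

\subsection{Level one}\label{levelone}

\begin{lem}\label{levelonecoh}
\begin{enumerate}
\item For $p\geq5$, the groups $H^s(\M_p^{\sing},\Z_p)$ vanish for $s\geq2$. For $p=2,3$ they vanish for $s=2,3$, and for $s=4,5$ they are cyclic of order dividing $8$ if $p=2$, and dividing $3$ if $p=3$.
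\item The groups $H^s(\Mbar_p,\LL_!)$ all vanish. The group $H^s(\M_p,\LL_!)$ is $(\Z/2)^\infty$ if $p=2$ and $s\geq2$ is even, and is zero otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
For $p\geq5$ the automorphism groups have order prime to $p$. For $p=2,3$ there is one supersingular curve, with automorphism group $G=\mathrm{SL}_2(\F_3)$ or $G=C_3\rtimes C_4$. These are subgroups of $\mathrm{SU}(2)$, so $H^s(G,\Z)$ is $0,G^{\mathrm{ab}},0,\Z/|G|,0$ for $s=1,\dots,5$. In both cases $G^{\mathrm{ab}}$ has order prime to $p$. Taking invariants and coinvariants of Frobenius gives (1).

The central automorphism $-1$ acts on $\LL$ by $-1$, which proves (2) for odd $p$. For $p=2$, push $\LL_!$ forward to the $j$-line. The stalks at the supersingular point $j=0$ vanish. All other points have automorphism group $\{\pm1\}$, whose cohomology with coefficients in $\LL$ is $\Z/2$ in odd degrees and zero in even degrees. So the direct images in odd degrees are the constant sheaf $\Z/2$ extended by zero over $j=0$, and the others vanish, as pro-systems. The cohomology of this sheaf is the fiber of $1-\mathrm{Frob}$ on the cohomology of the ideal sheaf $(j)$. On $\mathbb{P}^1$ this is zero. On $\mathbb{A}^1$ it is $j\F_2[j]/(1-\mathrm{Frob})=(\Z/2)^\infty$, in degree $1$. The Leray spectral sequence gives (2).
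\end{proof}

In level one $\mu(X)$ is trivial, $\beta=0$, and $Q_k=0$ for odd $k$. So Theorem~\ref{alllevels} gives the table of \cite[Theorem A]{LL} for $\TMF$. For the compactified stack it gives
\[\Gm\tmf=\Gm\Tmf=\prod_p\Z_p^{s_p}[2]\oplus\prod_p\Z_p^{s_p}[3]\oplus\bigoplus_{k>1}Q_{2k}(\Mbar)[4k-1].\]

\begin{rem}\label{correction}
It is stated in \cite[Theorem B]{LL} that $\Gm\tmf$ is the connected cover of $\Gm\TMF$. The $p$-complete calculations there agree with ours, but the integral statement needs correcting, because $Q_k(\Mbar)$ is built from holomorphic modular forms only. There are none of weight two, so $\pi_3\Gm\tmf$ has no nonzero divisible subgroup, whereas $\pi_3\Gm\TMF$ contains $Q_2(\M)\neq0$.
\end{rem}

\subsection{Level $\Gamma_1(N)$}

Let $N\geq5$ and $p\nmid N$, and let $X=\Mbar_1(N)$. This is a smooth proper curve over $\Z[1/N]$ with geometrically connected fibers. Its ordinary locus at $p$ is affine, so we may use the rings $A$ and $B$ and formula \eqref{shriek} for $X$ itself. We have $S_1=\omega_A(-\mathrm{cusps})$. We normalize $U_p$ to act by $\sum a_nq^n\mapsto\sum a_{pn}q^n$ on expansions at the rational cusp $(\mathrm{Tate}(q^N),q)$.

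\begin{proof}[Proof of Theorem~\ref{ThmB}]
The supersingular locus is a scheme, so it has no cohomology above degree one. By Theorems~\ref{ThmA}(1) and \ref{alllevels}, it remains to compute the cohomology of $\LL_!$.

The map $A/p\to B/p$ is injective, so $\omega_B/\omega_A$ is torsion-free. By \eqref{shriek}, $H^1(X_p,\LL_!)$ and $H^2(X_p,\LL_!)$ are the kernel and cokernel of $1-F$ on it. The cohomology of $X_{\Fpb}$ with coefficients in $\LL_!/p$ is finite. Hence $H^1(X_p,\LL_!/p)$ and $H^2(X_p,\LL_!/p)$ are finite of the same order. So $H^1(X_p,\LL_!)$ is free and finitely generated, of the same rank as $H^2(X_p,\LL_!)$.

We identify $H^2$ by the duality of higher Hida theory (cf.\ \cite{BP}). Let $Z$ be a divisor lifting $X_p^{\sing}$. Then
\[(\omega_B/\omega_A)/p^n=\lim_mH^1(X_{\Z/p^n},\omega(-mZ)).\]
Since $\omega^{-1}\otimes\Omega^1=\omega(-\mathrm{cusps})$, Serre duality shows that the Pontryagin dual of this group is $S_1/p^n$, the pairing being the sum of the residues at the supersingular points. The trace $\mathrm{Tr}_\varphi$ on differentials preserves this sum. So the adjoint of $F$ is the operator $U$ defined by $s\cdot Ug=\mathrm{Tr}_\varphi(F(s)\,g)$. At the rational cusp, $F$ fixes the canonical differential and $\mathrm{Tr}_\varphi(\sum a_nq^n\,dq/q)=\sum a_{pn}q^n\,dq/q$, so $U=U_p$. Passing to the limit, $H^2(X_p,\LL_!)$ is dual to $(S_1\otimes\Q_p/\Z_p)^{U_p=1}$. The Tate module of the latter group is $S_1^{U_p=1}$, so the common rank is $e_p$.

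Suppose that $p\equiv1\pmod N$, and let $g\neq0$ be an Eisenstein series of weight one with coefficients in $\Z_p$. The Hecke operator in weight one is $T_p=U_p+F$, and $T_pg=2g$. Since $U_pF=1$, the form $g-Fg$ is fixed by $U_p$. All the cusps are given by Tate curves over $\Z_p$, so $F$ preserves constant terms and $g-Fg\in S_1$. This form is nonzero by Proposition~\ref{igusa}, so $e_p>0$. (These cuspidal Eisenstein series are studied in \cite{BDP}.)

Finally, let $Y=\M_1(N)$. As $Y_p$ is affine, it has $p$-cohomological dimension at most one. So $H^2(Y_p,\LL_!)=0$, and $H^1(Y_p,\LL_!)$ is torsion-free and $p$-complete, with reduction $H^1(Y_p,\LL_!/p)$. This reduction is countable, since $Y_p$ is of finite type over $\F_p$. It maps to the second local cohomology of $\LL_!/p$ at the cusps, with cokernel contained in the finite group $H^2(X_p,\LL_!/p)$. The local cohomology at the rational cusp is the cokernel of $1-\mathrm{Frob}$ on $\F_p((q))/\F_p[[q]]$, which is infinite. Hence $H^1(Y_p,\LL_!)\cong\Z[x]_p$. The group $\mu(Y)$ is $\{\pm1\}$ for even $N$ and trivial for odd $N$.
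\end{proof}

\section{$\Gpic\TMF$ and $\Gpic\Tmf$}\label{sec7}

By Section~\ref{levelone}, only $\pi_0$ remains to be computed. We use that $\Pic(\TMF)=\Z/576$, generated by the suspension, and that $\Pic(\Tmf)=\Z\oplus\Z/24$ \cite{MS}. We also use that $\omega$ generates $\Pic(\M)=\Z/12$ and $\Pic(\Mbar)=\Z$ \cite{FO}.

By Lemma~\ref{levelonecoh}, for $X=\M$ or $\Mbar$ the sequence of Theorem~\ref{ThmA}(3) reads
\begin{equation}\label{picseq}
0\to H\to\pi_0\Gpic(X)\to\Pic^\delta(X)\to H',
\end{equation}
where $H=H^4(\M_2^{\sing},\Z_2)\oplus H^4(\M_3^{\sing},\Z_3)$ is a subgroup of $\Z/24$, and $H'$ is killed by $24$.

\subsection{Strict suspensions}

The next lemma is a formal consequence of the string orientation.

\begin{lem}\label{string}
The module $\Sigma^{24}\tmf$ admits a strict structure. Hence so do $\Sigma^{24}\Tmf$ and $\Sigma^{24}\TMF$.
\end{lem}
\begin{proof}
The $J$-homomorphism $\mathrm{ko}\to\pic\tmf$ sends $1$ to $\Sigma\tmf$. The $\E_\infty$-orientation $\mathrm{MString}\to\tmf$ of \cite{AHR} factors it through $\tau_{\leq7}\mathrm{ko}=\tau_{\leq4}\mathrm{ko}$. The obstructions to lifting a map $\Z\to\Z$ to $\tau_{\leq4}\mathrm{ko}$ lie in quotients of $[\Z,\Sigma^2\Z/2]$, $[\Z,\Sigma^3\Z/2]$ and $[\Z,\Sigma^5\Z]$. These groups have orders $2$, $2$ and $6$, so multiplication by $24$ lifts.
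\end{proof}

\begin{prop}\label{twentyfour}
The module $\Sigma^n\TMF$ is strict if and only if $24\mid n$. The group $H$ has order $24$ and injects into $\Pic(\TMF)$.
\end{prop}
\begin{proof}
Let $p$ be $2$ or $3$. Then $L_{K(2)}\TMF=E^{h\mathcal G}$, where $\mathcal G=G\rtimes\Z$ is generated by the automorphisms of the supersingular curve and Frobenius. By Theorem~\ref{LT}, the group $\Pi=\pi_0\big((\Gpic E)^{h\mathcal G}\big)$ is torsion, and its $p$-primary part is $H^4(\mathcal G,\Z_p)$. By the construction of $\cC_p$, the map $H\to\Pi$ is the projection onto this part. Its order divides $8$ if $p=2$, and divides $3$ if $p=3$.

The order of $\Sigma E$ in $\pi_0\big((\pic E)^{h\mathcal G}\big)$ is the minimal period of $L_{K(2)}\TMF$. This is $192$ for $p=2$ and $72$ for $p=3$ (see \cite{BBG,HMS}). If $\Sigma^n\TMF$ is strict, then $\Sigma^nE$ lifts to $\Pi$. So the $2$-part of the order of $n$ in $\Z/192$ divides $8$, and the $3$-part of its order in $\Z/72$ divides $3$. This forces $24\mid n$.

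Conversely, $\Sigma^{24}E$ lifts to $\Pi$ by Lemma~\ref{string}, and it has order $8$ for $p=2$ and $3$ for $p=3$. So $H^4(\mathcal G,\Z_p)$ has exactly this order, and it injects into $\pi_0\big((\pic E)^{h\mathcal G}\big)$. This injection factors through $\Pic(\TMF)$.
\end{proof}

\subsection{Strict structures on the unit}

For $\Tmf$ we need the dimension of $\pi_{-1}\cS(\Tmf_p)[1/p]$. It can be read off from the fracture square for $\glone\tmf$ of Ando--Hopkins--Rezk \cite{AHR}. We include the argument, since we need it in degree zero.

\begin{prop}\label{rp}
The $\Q_p$-vector space $\pi_{-1}\cS(\Tmf_p)[1/p]$ has dimension $r_p$.
\end{prop}
\begin{proof}
Let $L=L_{K(1)\vee K(2)}\slone\Tmf_p$, and let $f$ be the fiber of $\slone\Tmf_p\to L$. Then $f$ is bounded above by \cite[Theorem 4.11]{AHR}, and $\map(\Z,L)=0$. So $\pi_{-1}\cS(\Tmf_p)=\pi_{-1}\map(\Z,f)$ agrees rationally with $\pi_{-1}f=\pi_0L$. The logarithms $\log_1,\log_2$ of \cite{Rez} identify $L$ with the pullback of
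\[L_{K(1)}\Tmf\xrightarrow{\lambda}L_{K(1)}L_{K(2)}\Tmf\leftarrow L_{K(2)}\Tmf,\]
where the right-hand map is the localization and $\lambda\circ\log_1=\log_2$. For $y\in\pi_{2k}\Tmf_p$ with $k>0$, Rezk's formulas \cite[Section 1]{Rez} give, on underlying modular forms,
\[\log_1y=(1-p^{k-1}F)y,\qquad\log_2y=(1-T_p+p^{k-1})y=(1-U_p)\log_1y.\]

We claim that $\lambda=1-U_p$ on $V=\pi_0L_{K(1)}\Tmf$, the ring of $p$-adic modular forms of weight zero. Fix $g\in V$ and $n\geq1$. Choose a $v_1$-self map $v$ of $\Sph/p^n$, of degree $d$ divisible by $8$, which acts on modular forms modulo $p^n$ by a form with $q$-expansion $1$. Then $v$ commutes with $U_p$, and also with $\lambda$, which is a map of spectra. For large $m$, the class $v^mg$ comes from $\pi_{md}(\Tmf/p^n)$. The torsion in $\pi_*\tmf$ is killed by $24$, so $24v^mg$ comes from some $y\in\pi_{md}\Tmf_p$. Also $\log_1y\equiv y\pmod{p^n}$ for large $m$. The formulas above now give $24\lambda(g)\equiv24(1-U_p)g\pmod{p^n}$. This holds for all $n$, and the claim follows.

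The group $\pi_1L_{K(1)}L_{K(2)}\Tmf$ is torsion. So $\pi_0L[1/p]$ is the space of $g\in V[1/p]$ for which $(1-U_p)g$ extends over the supersingular discs. In that case $(1-U_p)g$ is a function on all of $\Mbar$, hence a constant. The constant is zero because $U_p$ preserves constant terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Let $X$ be $\M$ or $\Mbar$. By Proposition~\ref{twentyfour}, the image of $\pi_0\Gpic(X)\to\Pic(\TMF)$ is the subgroup of order $24$, and $H$ maps isomorphically onto it. So \eqref{picseq} gives a splitting
\[\pi_0\Gpic(X)\cong\Z/24\oplus I,\qquad I=\ker\big(\Pic^\delta(X)\to H'\big).\]

The line bundle underlying a strict module is trivial on $\M$, since there the module is some $\Sigma^{24k}\TMF$. So $I\to\Pic(X)$ is zero for $X=\M$. For $X=\Mbar$ its image is the infinite cyclic group generated by $\omega^{12}$, by Lemma~\ref{string}. In both cases $\cO(X)^\times=\{\pm1\}$, so the kernel of $\Pic^\delta(X)\to\Pic(X)$ is
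\[\Lambda=\cW(X)/\partial\{\pm1\}.\]

An element $(a,u)$ of $\cW_p(X)$ is determined by $u$, as one sees on the cover of level $\Gamma_1(N)$, where $A\to B$ is injective. The only roots of unity in $1+\m$ are signs at $p=2$, and $\M_2^{\sing}$ is connected. So the torsion subgroup of $\cW_p(X)$ is generated by the $p$-component of $\partial(-1)$, which is trivial for odd $p$. Hence $\Lambda=\prod_p\Lambda_p$ with each $\Lambda_p$ torsion-free and $p$-complete.

Since $24H'=0$, we have $24\Lambda\subset I\cap\Lambda\subset\Lambda$. Thus $I\cap\Lambda=\prod_p\Lambda_p'$ with $24\Lambda_p\subset\Lambda'_p\subset\Lambda_p$, and $\Lambda_p'$ is again torsion-free and $p$-complete. It has the same rank as $\Lambda_p$: if $pM\subset M'\subset M$ with $M$ torsion-free, then $M/p$ and $M'/p$ both have a filtration with quotients $M/M'$ and $M'/pM$. It remains to find this rank.

For $X=\M$ the rank is countable by Lemma~\ref{countable}. It is infinite, because $\partial$ embeds $1+p^2\Z[j]_p$ in $\cW_p(\M)$. So $I\cong\prod_p\Z[x]_p$.

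For $X=\Mbar$ we have $I\cong\Z\oplus\prod_p\Lambda_p'$. Let $K$ be the kernel of $\pi_0\Gpic\Tmf\to\Pic(\Tmf)$. Only finitely many invertible $\Tmf$-modules have trivial underlying line bundle, so $K$ has finite index in $\Z/24\oplus\prod_p\Lambda'_p$. On the other hand, $K$ is the quotient of $\pi_{-1}\cS(\Tmf)$ by $\partial\{\pm1\}$, by \eqref{basic}. The spectrum $\map(\Q,\slone\Tmf)$ is connective, so $\pi_{-1}\cS(\Tmf)=\prod_p\pi_{-1}\cS(\Tmf_p)$. By Proposition~\ref{rp}, $\Lambda_p'$ has rank $r_p$.
\end{proof}

\end{document}
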